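# On the dynamics of reaction coordinates that have no time derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many reaction coordinates cannot be differentiated in time: a cluster size is an integer, a hard sphere changes its velocity in an instant, and a thermostat adds white noise. The non-stationary generalized Langevin equation and its two-time fluctuation-dissipation-like relation [J. Chem. Phys. **150**, 174118 (2019)] rely on such a derivative. We prove both, in integrated form, for every non-degenerate vector of observables whose equal-time correlation, and whose correlations with fixed observables, have finite $p$-variation for some $p<2$. This covers collisions, jump processes, diffusions, sudden quenches and fractional Brownian motion of any Hurst index. We construct the orthogonal dynamics and show that the memory computed from sampled data converges, with an error bound that is cubic in the observation time. For a real, normalized, mean-square continuous observable, the fluctuation-dissipation-like relation is the only constraint on the memory. The threshold is sharp: at $p=2$ the equation can fail to exist.

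## Introduction

The quantities by which one follows a phase transition or a conformational change are often obtained by counting. Examples are the number of particles in a nucleus, the number of native contacts of a protein and the indicator function of a product state. They move in jumps even under smooth Hamiltonian dynamics. Other observables inherit their roughness from hard cores or stochastic forces. A theory of coarse-graining out of equilibrium should apply to all of them.

The projection operator method of Zwanzig and Mori [1] was extended to time-dependent projectors by Grabert, among others [2]. Meyer, Voigtmann and Schilling used it to obtain the non-stationary generalized Langevin equation (nsGLE) [3]. They then admitted time-dependent Liouvillians and observables, and related the kernel to the noise correlation at two arbitrary times [4]. Later work traced this relation to the orthogonality of the noise [5] and treated several observables [6]. Widder, Zimmer and Schilling gave a rigorous derivation through Volterra equations, but left open a well-posed orthogonal dynamics for non-autonomous systems [7]. Recent studies concern infinite-rank [8] and oblique [9] projectors.

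The general derivations of the nsGLE differentiate the observable. The closest treatment of rough dynamics is that of Glatzel and Schilling [10], who replace the noise by analytic functions and argue that the trajectories converge. We will see that this alone does not make the kernel converge. Other results assume a steady state [11,12], or use discrete time and project on the whole past [13].

Here we dispense with the derivative. First, we derive the nsGLE and the fluctuation-dissipation-like relation under a condition that involves only correlation functions. Second, we construct the orthogonal dynamics as a parallel transport, which answers the question of ref. [7] in the Heisenberg picture. We then derive error bounds and a converse, and show that the exponent in our condition cannot be improved. The underlying estimates are proven in the supplemental material.

## Projection operator techniques without time derivatives

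Let $\mathcal H$ be the Hilbert space of square-integrable functions of the initial state and, for stochastic dynamics, of the realization of the noise. In the Heisenberg picture, $d$ real or complex observables form a column $A_t\in\mathcal H^d$, $0\le t\le T$. This curve already contains any explicit time-dependence of the dynamics or of the observables. We write $\|X\|^2=\langle|X|^2\rangle$, use the Frobenius norm for matrices, and set
$$C(t,s)=\langle A_tA_s^\dagger\rangle,\qquad \Sigma(t)=C(t,t).$$

For differentiable observables, refs. [4,6,7] give
$$\dot A_t=\omega(t)A_t+\int_r^t ds\,K(t,s)A_s+\eta_r(t),\qquad \langle\eta_r(t)A_r^\dagger\rangle=0,\tag{1}$$
$$\langle\eta_r(t_1)\eta_r(t_2)^\dagger\rangle=-K(t_1,t_2)\Sigma(t_2),\qquad r\le t_2\le t_1,\tag{2}$$
where $r$ is any reference time. We introduce the integrated memory and the impulse of the fluctuating force,
$$M(t,s)=-\int_s^t d\tau\Big[\omega(\tau)+\int_\tau^t du\,K(u,\tau)\Big],\qquad W_r(t)=\int_r^t du\,\eta_r(u).\tag{3}$$
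(Integrated kernels are also used in numerical work [14].) Equation (1) becomes
$$A_t-A_r=\int_r^t d_sM(t,s)\,A_s+W_r(t),\qquad \langle W_r(t)A_r^\dagger\rangle=0\quad\text{for all }r\le t.\tag{4}$$
We take eqn. (4), with $M(t,t)=0$, as the general form of the nsGLE. Throughout, $\int dm\,A$ is the mean-square limit of $\sum_i[m(t_{i+1})-m(t_i)]A_{t_i}$ under refinement of the partition.

The $p$-variation of a function on an interval $I$ is
$$|f|_{p,I}=\sup\Big(\sum_i\|f(t_{i+1})-f(t_i)\|^p\Big)^{1/p},$$
where the supremum runs over finite increasing sequences in $I$. We omit $I$ when it is the whole interval. The right-continuous functions with $|f|_p<\infty$ form the space $V^p$.

Young's theory of integration [15] would require $|A|_p<\infty$ with $p<2$. This already fails for a Poisson process, because $\|A_t-A_s\|\sim|t-s|^{1/2}$. We therefore use the weak variation
$$[A]_{p,I}=\sup_{Z\in\mathcal H^d,\ \|Z\|\le1}\big|\langle AZ^\dagger\rangle\big|_{p,I},\qquad \|A\|_w=\sup_t\|A_t\|+[A]_p .\tag{5}$$
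For Gaussian processes, this quantity is familiar as the regularity of the Cameron–Martin space [16,17]. Our hypothesis is the following.

> **(H$_p$)** $A$ is right-continuous in mean square, $\Sigma(t)$ is invertible, and $\|A\|_w$, $|\Sigma|_p$ and $\sup_t|\Sigma(t)^{-1}|$ are at most $\Lambda<\infty$.

Unless stated otherwise, (H$_p$) holds with $1\le p<2$. Constants $c$ depend on $p$ and $d$, and constants $\kappa$ also on $\Lambda$. Continuity of $A$ always means continuity in mean square. Jumps at continuously distributed random times respect it, whereas a quench at a fixed time need not.

Two facts from the supplemental material replace the Dyson identity. First, let $B,B'$ be right-continuous with finite $\|\cdot\|_w$, and let $m\in V^p$ be matrix-valued. Then $z_r=\int_r^b dm\,B$ exists, lies in $V^p$, and
$$|z|_p\le c|m|_p\|B\|_w,\qquad \big|r\mapsto\langle z_rB_r'^\dagger\rangle\big|_p\le c|m|_p\|B\|_w\|B'\|_w .\tag{6}$$
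Second, the Volterra operator
$$(S_tm)(r)=\int_r^t dm(s)\,C(s,r)\tag{7}$$
is a bijection on the functions in $V^p[0,t]$ that vanish at $t$, and $\|S_t^{-1}\|\le\kappa$. Moreover, $m$ is continuous wherever $A$ and $S_tm$ are.

The first equation in (4) defines $W$. The orthogonality condition then reads
$$C(t,r)-\Sigma(r)=\int_r^t d_sM(t,s)\,C(s,r).\tag{8}$$
As a function of $r$, the left-hand side lies in $V^p$ and vanishes at $t$. Applying $S_t^{-1}$ gives our first result.

**Result 1.** *For each $t$, exactly one $M(t,\cdot)\in V^p$ with $M(t,t)=0$ satisfies the nsGLE (4). It is determined by $C$, and $|M(t,\cdot)|_p\le\kappa$.*

The assumption on $|\Sigma|_p$ cannot be dropped. Indeed, if $\|A\|_w<\infty$ and such an $M$ exists, then eqns. (6) and (8) imply $\Sigma\in V^p$.

### The relation between memory and noise

Let $y_r=y_b-\int_r^b dm\,A$ and $z_r=z_b-\int_r^b dn\,A$ with $m,n\in V^p$. The supplemental material establishes the product rule
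$$\langle y_bz_b^\dagger\rangle-\langle y_az_a^\dagger\rangle=\int_a^b dm\,\langle Az^\dagger\rangle+\int_a^b\langle yA^\dagger\rangle\,dn^\dagger+\sum_{a<s\le b}\Delta m(s)\,\Sigma(s-)\,\Delta n(s)^\dagger,\tag{9}$$
where $\Delta m(s)=m(s)-m(s-)$.

Consider $Y_r(t)=A_r+W_r(t)=A_t-\int_r^t d_sM(t,s)A_s$. Orthogonality gives $\langle Y_s(t)A_s^\dagger\rangle=\Sigma(s)$. We apply eqn. (9) to $Y(t_1)$ and $Y(t_2)$ on $[r,t_2]$. The upper boundary term is $\Sigma(t_2)$, the lower one is $\Sigma(r)+\langle W_r(t_1)W_r(t_2)^\dagger\rangle$, and both integrands equal $\Sigma$.

**Result 2.** *For $r\le t_2\le t_1$,*
$$\begin{aligned}\langle W_r(t_1)W_r(t_2)^\dagger\rangle={}&\Sigma(t_2)-\Sigma(r)-\int_r^{t_2}d_sM(t_1,s)\,\Sigma(s)-\int_r^{t_2}\Sigma(s)\,d_sM(t_2,s)^\dagger\\&-\sum_{r<s\le t_2}\Delta_sM(t_1,s)\,\Sigma(s-)\,\Delta_sM(t_2,s)^\dagger .\end{aligned}\tag{10}$$
*Only mean-square discontinuities of $A$ contribute to the sum.*

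For one real, continuous observable with $\Sigma\equiv1$, this reduces to
$$M(t_1,t_2)=\tfrac12\big\langle[W_r(t_1)-W_r(t_2)]^2\big\rangle\tag{11}$$
for every $r\le t_2$. This is a non-stationary relation of the Einstein–Helfand type [18].

To compare with eqn. (2), suppose that $\partial_tC$, $\partial_sC$ and $\partial_t\partial_sC$ are continuous on the closed triangle $s\le t$. A cusp across the diagonal is allowed. With $J=\partial_sM$, the $r$-derivative of eqn. (8) is
$$J(t,r)\Sigma(r)=\dot\Sigma(r)-\partial_rC(t,r)+\int_r^t ds\,J(t,s)\,\partial_rC(s,r).$$
This is a Volterra equation of the second kind, and its continuous resolvent does not depend on $t$. Its solution is therefore continuously differentiable in $t$, and by uniqueness it gives $M$. Setting $\omega(t)=J(t,t)$ and $K=\partial_tJ$ recovers eqn. (3). For $t_1\ge t_2$, eqn. (10) becomes, in the sense of distributions,
$$\langle\eta_r(t_1)\eta_r(t_2)^\dagger\rangle=D(t_2)\,\delta(t_1-t_2)-K(t_1,t_2)\Sigma(t_2),\tag{12}$$
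where
$$D=\dot\Sigma-\omega\Sigma-\Sigma\omega^\dagger=\lim_{h\downarrow0}h^{-1}\big\langle(A_{t+h}-A_t)(A_{t+h}-A_t)^\dagger\big\rangle .$$
For continuously differentiable observables $D=0$, and we recover eqns. (1) and (2). For an indicator function, $D$ is the total rate of crossings of the dividing surface. Equation (2) then misses a white noise, even under Hamiltonian dynamics.

### The cases of collisions, thermostats and anomalous diffusion

We now verify (H$_p$) for three classes of processes, assuming that $\Sigma^{-1}$ is bounded. The symbol $\delta_i$ denotes an increment over the $i$-th cell of a partition.

*Collisions and counting variables.* Suppose that the trajectories are right-continuous and that their pathwise $p$-variation $V$ satisfies $\langle V^2\rangle<\infty$. Minkowski's inequality gives
$$|\langle AZ^\dagger\rangle|_p\le\langle V|Z|\rangle,\qquad |\Sigma|_p\le2\big\langle V(|A_0|+V)\big\rangle,$$
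so (H$_p$) holds. With $p=1$, this covers hard-sphere velocities and quenched observables whose total variation has a second moment. A bounded, piecewise constant observable with $n$ jumps has $V\le\text{const}\cdot n^{1/p}$. Any finite moment of $n$ of order greater than one is then sufficient.

*Stochastic dynamics.* Let $A=B+N$ be adapted, with $B$ as above for $p=1$ and $N$ a right-continuous, square-integrable martingale. This is the form of Langevin, Brownian and kinetic Monte Carlo dynamics, also under time-dependent driving. Let $Z_t$ be the conditional expectation of $Z$ given the past. Then
$$\sum_i|\langle\delta_iN\,Z^\dagger\rangle|=\sum_i|\langle\delta_iN\,\delta_iZ^\dagger\rangle|\le\|N_T-N_0\|\,\|Z\| .$$
Furthermore, $\delta_i\Sigma=\langle\delta_iB\,A_{t_i}^\dagger\rangle+\text{h.c.}+\langle\delta_iA\,\delta_iA^\dagger\rangle$, so that
$$|\Sigma|_1\le2\langle V\sup_t|A_t|\rangle+2\langle V^2\rangle+2\|N_T-N_0\|^2.$$
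This is finite by Doob's inequality, and (H$_1$) holds.

*Anomalous diffusion.* Let $A_t=A_0+B^H_t$, where $B^H$ is a fractional Brownian motion independent of $A_0$. Then $\Sigma$ is monotone. For real $Z$ with $\|Z\|\le1$, the functions $\langle B^HZ\rangle$ form the unit ball of the Cameron–Martin space. For $H<1/2$, this space embeds continuously into $V^p$ whenever $p>1/(H+1/2)$ (Corollary 1 of ref. [16]). The case $H=1/2$ is a martingale, and for $H>1/2$ we can take $p=1/H$. Thus every $H\in(0,1)$ is covered by some $p<2$.

## Treating the orthogonal dynamics as a parallel transport

### The orthogonal propagator

Let $Q_tv=v-\langle vA_t^\dagger\rangle\Sigma(t)^{-1}A_t$ be the orthogonal projector on the complement of the components of $A_t$. For $v\in\mathcal H$ we pose the problem
$$G_{r,t}v=Q_tv-\int_r^t dm\,A,\qquad \langle(G_{r,t}v)A_r^\dagger\rangle=0\quad\text{for all }r\le t.\tag{13}$$
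In words, the vector changes only along the current observable, and it stays orthogonal to it. The condition is $(S_tm)(r)=\langle(Q_tv)A_r^\dagger\rangle$, which has a unique row-valued solution $m\in V^p$ with $m(t)=0$.

Equation (9) gives
$$\|Q_tv\|^2-\|G_{r,t}v\|^2=\sum_{r<s\le t}\Delta m(s)\,\Sigma(s-)\,\Delta m(s)^\dagger\ge0.$$
For $r\le s\le t$, both $G_{r,t}v$ and the components of $W_r(t)-W_r(s)$ solve problem (13) with final time $s$. Uniqueness then yields the following.

**Result 3.** *Problem (13) is well posed. The operators $G_{r,t}$ are contractions, and they are isometric on $Q_t\mathcal H$ if $A$ is continuous. For $r\le s\le t$,*
$$G_{r,t}=G_{r,s}G_{s,t},\qquad W_r(t)=W_r(s)+G_{r,s}W_s(t).\tag{14}$$

For continuously differentiable $A$, eqn. (13) reads $\partial_rG_{r,t}=\dot Q_rG_{r,t}$, which is Kato's parallel transport [19]. Equation (14) then gives $\eta_r(t)=G_{r,t}\dot A_t$. Thus $G$ takes the place of the formal time-ordered exponential of ref. [4].

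### Sampled and smoothed trajectories

Let $A$ and $\tilde A$ satisfy (H$_p$) with the same $\Lambda$, and let $\delta=\sup_t\|A_t-\tilde A_t\|$. Fix $0<\theta<1-p/2$, on which $\kappa$ may now depend, and put $q=p/(1-\theta)<2$.

Since $|f|_q\le|f|_p^{1-\theta}(2\sup|f|)^\theta$, both $[A-\tilde A]_q$ and $|\Sigma-\tilde\Sigma|_q$ are at most $\kappa\delta^\theta$. Equation (6) with exponent $q$ then gives $\|S_t-\tilde S_t\|\le\kappa\delta^\theta$ on $V^q$. We also have $\|Q_t-\tilde Q_t\|\le\kappa\delta$. Hence, in each of problems (8) and (13), the inhomogeneities $g$ and $\tilde g$ differ by at most $\kappa\delta^\theta$ in $V^q$ (for $\|v\|\le1$). The identity
$$m-\tilde m=S_t^{-1}\big[g-\tilde g-(S_t-\tilde S_t)\tilde m\big]$$
and eqn. (6) show that $M$, $W$ and $G$ each change by at most $\kappa\delta^\theta$.

For long times, assume the bound $\Lambda$ only on intervals of unit length. Cut $[r,t]$ into $n\le1+T$ windows $[s_k,s_{k+1}]$ of at most that length. As a product of $n$ contractions, $G_{r,t}$ changes by at most $\kappa n\delta^\theta$. The impulse
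$$W_r(t)=\sum_kG_{r,s_k}W_{s_k}(s_{k+1})$$
is therefore bounded by $\kappa n$ and changes by at most $\kappa n^2\delta^\theta$. On a window $[a,b]$, the function $M(t,\cdot)-M(t,b)$ solves
$$(S_bm)(s)=\langle[A_b+W_b(t)]A_s^\dagger\rangle-\Sigma(s).$$
It too changes by at most $\kappa n^2\delta^\theta$. We sum over the windows.

**Result 4.** *If $A$ and $\tilde A$ satisfy (H$_p$) with the same $\Lambda$ on every interval of length at most one, then for $0<\theta<1-p/2$*
$$|M(t,r)-\tilde M(t,r)|+\|W_r(t)-\tilde W_r(t)\|+\|G_{r,t}-\tilde G_{r,t}\|\le\kappa\,(1+T)^3\,\delta^\theta .\tag{15}$$

All regularizations that respect the bound $\Lambda$ and have $\delta\to0$ thus lead to the same nsGLE.

Sampling always respects this bound. Take $\tilde A_t=A_{t_i}$ on $[t_i,t_{i+1})$. Equation (8) becomes the triangular system
$$C(t_n,t_i)-\Sigma(t_i)=\sum_{j=i}^{n-1}\mu_{nj}\,C(t_j,t_i),\qquad \tilde M(t_n,t_i)=-\sum_{j=i}^{n-1}\mu_{nj}.\tag{16}$$
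If $\|A_t-A_s\|=O(|t-s|^H)$, a time step $h$ causes an error $O(h^{H\theta})$.

For the sampled process, eqn. (13) is solved by successive projections. Hence
$$G_{r,t}=\lim\,Q_{t_0}Q_{t_1}\cdots Q_{t_n},\qquad r=t_0<\dots<t_n=t,\tag{17}$$
in operator norm under refinement. If $A$ is continuous, the adjoint of eqn. (17) is the propagator of the time-reversed observable, which is also isometric. In that case $G_{r,t}$ is unitary from $Q_t\mathcal H$ onto $Q_r\mathcal H$.

### Reconstructing the observable from the noise

In this subsection $A$ is continuous. For continuous functions in $V^p$, left- and right-point sums have the same limit, and Young integrals obey the usual rules of calculus [15,17].

We apply the inversion of (7) to the time-reversed observable. It shows that every continuous column $a\in V^p$ has a unique representation
$$a_t=C(t,0)\Sigma(0)^{-1}a_0+\int_0^tC(t,s)\,dn_s,$$
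with $n$ continuous, $n_0=0$ and $|n|_p\le\kappa(|a_0|+|a|_p)$. Equivalently, $a_t=\langle A_tz_t^*\rangle$ with $z_t=a_0^\dagger\Sigma(0)^{-1}A_0+\int_0^t dn^\dagger A$. Equation (9), applied to $Y(t)$ and $z$, gives
$$a_t-a_0=\int_0^t d_sM(t,s)\,a_s+f_t,\qquad f_t=\int_0^t\Sigma\,dn .\tag{18}$$
Since $dn=\Sigma^{-1}df$, each initial value and each continuous forcing $f\in V^p$ with $f_0=0$ produce exactly one continuous solution in $V^p$.

For $a_t=\langle A_tv^*\rangle$, the forcing is $f_t=\langle W_0(t)v^*\rangle$. Therefore $[W_0]_p\le\kappa$ and, tested against any $v$,
$$A_t=C(t,0)\Sigma(0)^{-1}A_0+\int_0^tC(t,s)\Sigma(s)^{-1}\,dW_0(s).\tag{19}$$
By linearity, any initial value and noise with the same joint second moments reproduce $C$. This extends the simulation principle of ref. [6].

Now let $A$ be real and scalar, with $\Sigma\equiv1$. Taking $a\equiv1$ in eqn. (18) shows that $\langle W_0(t)^2\rangle=2M(t,0)$ lies in $V^p$. The supplemental material proves that every noise with these properties occurs.

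**Result 5.** *Fix a real $A_0$ with $\langle A_0^2\rangle=1$. The map $A\mapsto X=W_0$ is a bijection between*

- *the real, continuous observables that start at $A_0$ and satisfy (H$_p$) with $\Sigma\equiv1$, and*
- *the real, continuous processes with $X_0=0$, $\langle X_tA_0\rangle=0$, $[X]_p<\infty$ and $\langle X^2\rangle\in V^p$.*

*The memory is $M(t,s)=\frac12\langle(X_t-X_s)^2\rangle$.*

Within this class, eqn. (11) is thus the only constraint on the memory. Geometrically, the bijection is Cartan's development [20]: the unit sphere of $\mathcal H$ rolls along the curve $X$, and the point of contact traces $A$.

### The limit of the formalism

The example at the end of the supplemental material shows that the range $p<2$ cannot be enlarged.

**Result 6.** *There is a real Gaussian observable with $\Sigma\equiv1$ and $\|A_t-A_s\|^2\le c|t-s|$ for which no bounded $M$ satisfies eqn. (4). This observable obeys (H$_2$). Moreover, for $p=2$ the memory is not continuous with respect to $\|\cdot\|_w$, even among piecewise smooth, normalized observables.*

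The mean squared displacement therefore does not decide whether an nsGLE exists. Fractional Brownian motion with small $H$ is much rougher than this example, and it has one.

## Conclusion

We have extended the nsGLE and its two-time fluctuation-dissipation-like relation from differentiable observables to all observables satisfying (H$_p$) with $p<2$, and we have shown that the statement is false at $p=2$. Below this threshold the memory is unique, the orthogonal dynamics is well posed, and both are limits of their discrete-time counterparts.

The condition is optimal on the scale of $p$-variation, but we do not claim that it is necessary for an individual process, or that the exponents in eqn. (15) are optimal. The results concern projections on finitely many observables. The infinite-rank problem [8] is a separate question.

## Supplemental material

### Detailed derivation of the estimates

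Let $B$ be a curve in $\mathcal H^d$ with $\|B\|_w<\infty$. We use $\|X\|\le\sqrt d\,\sup_{\|Z\|\le1}|\langle XZ^\dagger\rangle|$, which gives $\|B_t-B_s\|\le\sqrt d\,[B]_{p,[s,t]}$. Scalars and rows are included by padding with zeros.

*Different test vectors on different intervals.* Let $I_1,\dots,I_N$ be non-overlapping intervals and let $Z_j\in\mathcal H^d$. Draw independent symmetric signs $\epsilon_j$, with expectation $\mathbb E$, and put $Z=\sum_j\epsilon_jZ_j$. Since $Z_j=\mathbb E\,\epsilon_jZ$, convexity gives
$$|\langle BZ_j^\dagger\rangle|^p_{p,I_j}\le\mathbb E\,|\langle BZ^\dagger\rangle|^p_{p,I_j}.$$
The $p$-th power of the variation is superadditive in the interval, and $\mathbb E\|Z\|^p\le(\sum_j\|Z_j\|^2)^{p/2}$. Summing over $j$, we find
$$\Big(\sum_j|\langle BZ_j^\dagger\rangle|_{p,I_j}^p\Big)^{1/p}\le[B]_p\Big(\sum_j\|Z_j\|^2\Big)^{1/2}.\tag{S1}$$

*Fine partitions.* If $[B]_{p,I_j}>\varepsilon$ for all $j$, then eqn. (S1) gives $N^{1/p}\varepsilon\le[B]_pN^{1/2}$, that is,
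$$N\le N_\varepsilon=([B]_p/\varepsilon)^{2p/(2-p)}.\tag{S2}$$
It follows that $[B]_{p,(a,a+h]}$ and $[B]_{p,[a-h,a)}$ tend to zero with $h$. Otherwise there would be infinitely many disjoint intervals with weak variation above some $\varepsilon$. In particular, $B$ has one-sided limits in norm, and weak continuity implies continuity.

From now on $B$ is right-continuous, so that $[B]_{p,[a,a+h]}\to0$ as well. Set $t_0=0$ and
$$t_{k+1}=\sup\{t\le T:[B]_{p,[t_k,t]}\le\varepsilon\}.$$
These times increase strictly until they reach $T$, and $[B]_{p,[t_k,t_{k+2}]}>\varepsilon$ whenever $t_{k+1}<T$. We obtain a partition into at most $2N_\varepsilon+1$ cells with $[B]_{p,[t_k,t_{k+1})}\le\varepsilon$. We call any partition with this last property $\varepsilon$-fine. Refinement preserves the property.

*A moving test vector.* Let $I_0,\dots,I_{n-1}$ be consecutive non-overlapping intervals, and let $z_0,\dots,z_{n-1}\in\mathcal H^d$ satisfy $\|z_0\|+|z|_p=1$. We use the stopping-time decomposition known from the embedding of $V^p$ into atomic spaces [21].

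Define the sequence $z^k$ by starting at $z_0$, holding the current value until $z$ is more than $2^{-k}$ away from it, and then resetting it to $z$. There are at most $2^{kp}$ resets. Also $z^0\equiv z_0$, and $z^k=z$ for large $k$.

The difference $z^{k+1}-z^k$ has norm at most $2^{1-k}$ and is constant on at most $6\cdot2^{kp}$ blocks of consecutive indices. Equation (S1), applied to these blocks, bounds its contribution by $2\sqrt6\,2^{-k(1-p/2)}[B]_p$. These bounds are summable because $p<2$. By the triangle inequality and homogeneity,
$$\Big(\sum_i|\langle Bz_i^\dagger\rangle|^p_{p,I_i}\Big)^{1/p}\le c\,[B]_p\big(\|z_0\|+|z|_p\big).\tag{S3}$$

*The integral.* Young's inequality [15] states that, for matrices $m_0,\dots,m_n$ and $a_0,\dots,a_{n-1}$ and for $p<2$,
$$\Big|\sum_{i=0}^{n-1}(m_{i+1}-m_i)(a_i-a_0)\Big|\le c\,|m|_p|a|_p .\tag{S4}$$
For non-negative sequences, the Cauchy–Schwarz inequality gives
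$$\sum_i\alpha_i\beta_i\le\|\alpha\|_{\ell^p}\,\|\beta\|_{\ell^p}^{p/2}\,(\max_i\beta_i)^{1-p/2}.\tag{S5}$$

Compare the Riemann sum for $\int dm\,B$ on an $\varepsilon$-fine partition with that on any refinement. Test the difference against a unit vector $Z$ and use (S4) in each cell. The result is at most $c\sum_i\alpha_i\beta_i$, where
$$\alpha_i=|m|_{p,[t_i,t_{i+1}]},\qquad \beta_i=|\langle BZ^\dagger\rangle|_{p,[t_i,t_{i+1})}\le\varepsilon.$$
By (S5) this is $O(\varepsilon^{1-p/2})$, uniformly in $Z$. The integral therefore exists in norm, and
$$\Big|\Big\langle\Big(\int_a^b dm\,(B-B_a)\Big)Z^\dagger\Big\rangle\Big|\le c\,|m|_{p,[a,b]}\,|\langle BZ^\dagger\rangle|_{p,[a,b)} .\tag{S6}$$
The same construction applies to deterministic integrands in $V^p$.

For $z_r=\int_r^b dm\,B$, eqn. (S6) gives $\|z_r-z_{r'}\|\le c|m|_{p,[r,r']}\|B\|_w$. This proves right-continuity and the first bound in (6). Equation (S6) also gives
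$$z_{s-}-z_s=\Delta m(s)B_{s-}.\tag{S7}$$
Finally,
$$\delta_i\langle zB'^\dagger\rangle=\langle\delta_iz\,B'^\dagger_{t_{i+1}}\rangle+\langle z_{t_i}\,\delta_iB'^\dagger\rangle.$$
The first terms have $\ell^p$-norm at most $|z|_p\sup\|B'\|$, and the second terms are controlled by (S3). This proves the second bound in (6).

### Inversion of the Volterra operator

Let $[a,b]$ be a cell of the $\varepsilon$-fine partition of $[0,t]$ constructed above for $A$. Consider $S_b$ on functions in $V^p[a,b]$ that vanish at $b$. It does not involve the value $A_b$, which we may therefore replace by $A_{b-}$. Then $\|A-A_a\|_w\le(1+\sqrt d)\varepsilon$ on the cell.

By eqn. (6), $S_b$ differs from the map $m\mapsto-m\Sigma(a)$ by at most $c\Lambda\varepsilon$ in operator norm. Choose $\varepsilon$ such that $c\Lambda^2\varepsilon=1/2$. The Neumann series then shows that $S_b$ is invertible on the cell, with inverse of norm at most $2\Lambda$.

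Suppose that $S_tm=g$ has been solved on $[b,t]$, and put $z_b=\int_b^t dm\,A$. On $[a,b]$ the equation reads
$$S_b[m-m(b)](r)=g(r)-\langle z_bA_r^\dagger\rangle .$$
The right-hand side, formed with the original $A$, lies in $V^p$ and vanishes at $b$. The solution thus extends uniquely, and
$$|m|_{p,[a,b]}\le2\Lambda\big(|g|_p+c\Lambda^2|m|_{p,[b,t]}\big).$$
Backward induction over at most $2N_\varepsilon+1$ cells gives bijectivity and $\|S_t^{-1}\|\le\kappa$.

Where $A$ is continuous, eqn. (S7) gives $\Delta(S_tm)=-\Delta m\,\Sigma$. This proves the statement on continuity.

### Derivation of the product rule

This step uses only right-continuity and $\|A\|_w<\infty$. Take an $\varepsilon$-fine partition on whose half-open cells $m$ and $n$ also oscillate by at most $\varepsilon$. The left-hand side of eqn. (9) equals
$$\sum_i\langle\delta_iy\,z_{t_i}^\dagger\rangle+\sum_i\langle y_{t_i}\,\delta_iz^\dagger\rangle+\sum_i\langle\delta_iy\,\delta_iz^\dagger\rangle .$$

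Write $\delta_iy=\delta_im\,A_{t_i}+R_i$. By (S6), $|\langle R_iz_{t_i}^\dagger\rangle|\le c\alpha_i\beta_i$, with $\alpha_i$ as before and $\beta_i=|\langle Az_{t_i}^\dagger\rangle|_{p,[t_i,t_{i+1})}$. We have $\beta_i\le\varepsilon\sup\|z\|$, and (S3) bounds $\|\beta\|_{\ell^p}$ independently of the partition. By (S5), the remainders contribute $O(\varepsilon^{1-p/2})$. Since $\langle Az^\dagger\rangle\in V^p$ by eqn. (6), the first sum tends to $\int dm\,\langle Az^\dagger\rangle$. The second sum is treated in the same way.

In the third sum we use $\|R_i\|\le c\varepsilon\alpha_i$ and its analogue for $z$. This leaves $\sum_i\delta_im\,\Sigma(t_i)\,\delta_in^\dagger+O(\varepsilon)$. We replace $\delta_im$, $\delta_in$ and $\Sigma(t_i)$ by $\Delta m(t_{i+1})$, $\Delta n(t_{i+1})$ and $\Sigma(t_{i+1}-)$. By (S5), this costs $O(\varepsilon^{1-p/2})$. Adding the jumps inside the cells, which have size at most $\varepsilon$, costs no more. Letting $\varepsilon\to0$ proves eqn. (9).

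### Construction of an observable with prescribed noise

Let $X$ be as in Result 5. Put $\sigma_t=\langle X_t^2\rangle$ and $M(t,s)=\frac12\|X_t-X_s\|^2$. For real $v\in\mathcal H$, consider
$$a_t-a_0=\int_0^t d_sM(t,s)\,a_s+\langle vX_t\rangle,\qquad a_0=\langle vA_0\rangle .\tag{S8}$$
Integrating by parts, the memory term becomes $-\frac12\sigma_ta_0-\int_0^tM(t,s)\,da_s$, where
$$\int_0^tM(t,s)\,da_s=\tfrac12\sigma_t(a_t-a_0)-\Big\langle X_t\int_0^tX\,da\Big\rangle+\tfrac12\int_0^t\sigma\,da .\tag{S9}$$

The same formula holds on a cell starting at $\tau$, with $X$ replaced by $X-X_\tau$. On the cells of a sufficiently fine partition, both $\|X-X_\tau\|_w$ and $|\langle(X-X_\tau)^2\rangle|_p$ are as small as we wish. By (6) and (S4), the operator (S9) is then a contraction on each cell. Earlier cells contribute a known continuous function in $V^p$.

Hence (S8) has a unique continuous solution in $V^p$. It is linear in $v$, and $|a|_p\le\text{const}\cdot\|v\|$. By the Riesz theorem, $a_t=\langle A_tv\rangle$ for a curve with $\|A\|_w<\infty$. This curve is weakly continuous and therefore continuous. It remains to prove normalization and orthogonality.

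Define
$$y_t=v-a_0A_0+\int_0^tX\,da,\qquad w_t=y_t-a_tX_t,\qquad b_t=\tfrac12\int_0^t\sigma\,da .$$
Both $y_t$ and $w_t$ are orthogonal to $A_0$. Equation (S8) says that $\langle Xy\rangle=a-a_0+b+\frac12\sigma a$, and so
$$\|w\|^2=\|y\|^2-2a(a-a_0+b).$$
The product rule gives $d\|y\|^2=2\langle Xy\rangle\,da$. Combining these relations, we find $d(\|w\|^2+a^2)=0$. Thus $U_tv=a_tA_0+w_t$ defines an isometry, with $U_0=1$.

The family $U_t$ is continuous in operator norm, because $|a|_{p,[s,t]}\le[A]_{p,[s,t]}\|v\|$. The projector $1-U_tU_t^\dagger$ has norm $0$ or $1$, so by continuity it stays zero. Hence $U_t$ is unitary, and $A_t=U_t^\dagger A_0$ has norm one.

Define $W_r(t)$ by the first equation in (4). Subtract (S8) at times $t$ and $r$, and use
$$d_s[M(t,s)-M(r,s)]=-d_s\langle(X_t-X_r)X_s\rangle.$$
An integration by parts gives $\langle W_r(t)v\rangle=\langle(X_t-X_r)w_r\rangle$, that is, $W_r(t)=U_r^\dagger(X_t-X_r)$. This is orthogonal to $A_r=U_r^\dagger A_0$. Thus eqn. (4) holds, with $W_0=X$.

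Any other observable in the class with the same noise has the same memory, by eqn. (11). It therefore solves (S8) and coincides with $A$. This proves Result 5.

### Simple example: a free particle observed along a moving axis

Let $\boldsymbol\xi$ be the conserved momentum of a free particle, with independent standard Gaussian components. We observe $A_t=\mathbf e(t)\cdot\boldsymbol\xi$, where
$$\mathbf e=\big(\sqrt{1-h^2}\cos\phi,\ \sqrt{1-h^2}\sin\phi,\ h\big).$$
Then $\Sigma\equiv1$. For piecewise smooth $\mathbf e$, eqn. (13) is parallel transport on the unit sphere. The unit coordinate vectors satisfy $\dot{\mathbf e}_\phi\cdot\mathbf e_h=h\dot\phi$. A closed loop in the $(\phi,h)$-plane therefore rotates tangent vectors by the angle $-\oint h\,d\phi$.

We use lacunary series, the classical means of showing that Young's condition is sharp [15,17]. For $N\ge100$ and $0\le u\le1$, let
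$$\phi+ih=\ell_N(u)=N^{-1/2}\sum_{k=1}^N2^{-k/2}\big(e^{2\pi i2^ku}-1\big).\tag{S10}$$
Then $|\ell_N|\le5N^{-1/2}\le\frac12$, and
$$|\ell_N(u)-\ell_N(u')|\le N^{-1/2}\sum_k2^{-k/2}\min\big(2,\,2\pi2^k|u-u'|\big)\le cN^{-1/2}|u-u'|^{1/2}.$$
Orthogonality of the Fourier modes gives $-\oint h\,d\phi=\pi$. However small it is, the loop reverses every tangent vector.

*Failure of continuity.* Let $\mathbf e$ follow the equator from $\phi=-\pi/2$ to $0$ during $[0,1]$, rest during $[1,2]$, and continue to $\pi/2$ during $[2,3]$. Both arcs are traversed at constant speed. For $s<1$ and $t>2$,
$$K(t,s)=-\dot{\mathbf e}(s)\cdot G_{s,t}\dot{\mathbf e}(t)=-\pi^2/4 .$$
Now replace the rest by the loop $\ell_N$. For $p=2$, this changes $A$ by $O(N^{-1/2})$ in $\|\cdot\|_w$. Yet it turns the kernel into $+\pi^2/4$ on the whole rectangle $s<1$, $t>2$, for every $N$. Hence neither $K$ nor $M$ converges to its value for the limiting observable.

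*Failure of existence.* For each $n\ge0$, run the loop with $N=100\cdot2^n$ during $[2^{-n-1},2^{-n}]$. Set $\phi=h=0$ at $t=0$. During $[1,2]$, take $h=0$ and $\phi=\pi(t-1)/2$. All loops start and end at the same point, and their Hölder constants in $t$ are uniformly bounded. Therefore $\|A_t-A_s\|^2\le c|t-s|$, and (H$_2$) holds.

Suppose that a bounded $M$ satisfies eqn. (4). On $[r_0,2]$ with $r_0>0$, the observable is Lipschitz with some constant $L$, so Result 1 provides a solution there. Let $m$ be the difference of the two solutions. Summation by parts in eqn. (8) gives
$$|m(r)|\le L\int_r^t ds\,\sup_{[s,t]}|m|,$$
and Grönwall's lemma yields $m=0$. Equation (14) therefore holds for all $r>0$.

On the equator, $W_1(2)=\frac\pi2\xi_2$. Put $\mu=M(2,\cdot)-M(1,\cdot)$. At $r=2^{-n}$, eqns. (4) and (14) give
$$\int_r^1 d\mu\,A=W_1(2)-G_{r,1}W_1(2)=\frac\pi2\big[1-(-1)^n\big]\xi_2 .$$
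By assumption, the integral over $[0,1]$ exists as well. Take partitions with first cell $[0,r]$ and refine them on $[r,1]$. This shows that
$$[\mu(r)-\mu(0)]A_0+\int_r^1 d\mu\,A$$
converges as $r\downarrow0$. But $A_0=\xi_1$, so the $\xi_2$-component of this expression alternates between $0$ and $\pi$. This contradiction completes the proof of Result 6.
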